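\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ro}{\varrho}
\newcommand{\We}{\mathcal{W}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\GfD}{\widehat{G_f}}
\newcommand{\ND}{\widehat{N}}
\newcommand{\Ga}{\overline{G}}
\newcommand{\Ge}{\overline{\overline{G}}}
\newcommand{\grEnd}{\mbox{$gr$-$End$}}
\newcommand{\grAdj}{\mbox{$gr$-$Adj$}}
\newcommand{\iB}[2]{(#1\mid #2)}
\newcommand{\kB}[2]{\langle #1\mid #2\rangle}
\newcommand{\tr}{\diamond}
\DeclareMathOperator{\Spm}{Specm}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}

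\begin{document}
\title{Gauss elimination and the points of the algebra of strongly regular functions of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
C. Mokler determined the $\F$-valued points of the algebra of strongly regular functions of a symmetrizable Kac-Moody group $G$ over a field $\F$ of characteristic 0. They form the set $\GfD\times_{\GD}\GfD$, where $\GD$ and $\GfD$ are monoids containing the minimal and the formal Kac-Moody group.

We give a short proof. A point is read as a family of bilinear forms on the integrable irreducible highest weight modules. Gauss elimination clears their first rows and columns, and a $2\times 2$ minor shows that the remaining entries are then determined. No structure theory of the two monoids is assumed. Their description as Zariski closures of $G$ comes out of the same argument.

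We also deduce the Birkhoff decomposition of the set of points, and its stratification by orbits.
\end{abstract}

\section*{Introduction}

V. Kac and D. Peterson attached to a symmetrizable Kac-Moody algebra over a field $\F$ of characteristic 0 a group $G$, \cite{KP1}, and an algebra $\F[G]$ of strongly regular functions, \cite{KP2}. This algebra is spanned by the matrix coefficients of the integrable irreducible highest weight modules $L(\La)$, $\La\in P^+$. In finite type, $G$ is the set $\Spm\F[G]$ of all algebra homomorphisms $\F[G]\to\F$. In the other cases this set is larger than $G$, and Kac and Peterson asked for a description.

The answer is due to C. Mokler, \cite{M2}. Adjoining to $G$ one projection for each face of the Tits cone gives a monoid $\GD$ of operators on $\bigoplus L(\La)$. Put $\GfD:=\GD\,U_f$, where $U_f$ is the positive prounipotent subgroup of the formal Kac-Moody group $G_f$. Let $\Ge$ be the Zariski closure of $G$ among all operators which preserve each $L(\La)$. Let $\Ga$ be its closure among those which also have an adjoint for the contravariant forms. The main theorem of \cite{M2}, Theorem 5.5 there, states that
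\[
  \Ga=\GD\;,\qquad \Ge=\GfD\;,\qquad \GfD\times_{\GD}\GfD\;\cong\;\Spm\F[G]\;,
\]
the last as right $\GfD\times\GfD$-sets.

The proof in \cite{M2} first finds the points of the coordinate rings of several tori and unipotent groups. It then runs an induction over the Levi subgroups, using tensor product decompositions of the coordinate rings of principal open sets. From the memoir \cite{M1} it takes the equality $\Ga=\GD$, the Bruhat and Birkhoff decompositions of $\GD$, and the treatment of the point which these open sets may miss. We know of no other proof.

In this paper all three assertions are obtained from one normal form, see Theorems \ref{normalform} and \ref{main}. A point $\beta$ gives a bilinear form on every $L(\La)$. We think of it as an infinite matrix, whose first row and column belong to the highest weight vector. There are three steps:
\begin{itemize}
\item[1)] After a translation by $G\times G$, each of these matrices is zero or has the corner entry 1.
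\item[2)] Elimination by $U_f\times U_f$, one root at a time, clears all first rows and columns. For finite rows the subgroup $U\subseteq G$ is enough.
\item[3)] Every other entry is now a $2\times2$ minor. Such a minor is a matrix coefficient of an exterior square, and so it is a combination of entries of smaller depth. Hence $\beta$ is determined, and it is one of the projections above.
\end{itemize}
We use only the standard facts on Kac-Moody algebras and groups which are listed in Section \ref{prelim}. No result of \cite{M1} or \cite{M2} on the monoids or on coordinate rings is needed, nor is the classification of the faces of the Tits cone.

The Birkhoff decomposition of $\Spm\F[G]$ and its stratification, \cite{M2}, Theorems 5.6 2) and 6.1, follow quickly, and we include them. We do not treat the further results of \cite{M2} on the cells of $\GfD$, on big cells, and on transversal slices.

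\medskip
Several ingredients come from earlier work. The description of $\Ge$ by tensor products in Section \ref{forms} is the Tannaka point of view of \cite{M1} and \cite{M3}. Step 1) is a variant of the coverings by principal open sets in \cite{Kas}, Proposition 6.3.1, and \cite{M2}, Theorem 5.1.

In step 2) the recursion over the roots is close to the one in the proof of \cite{M2}, Theorem 4.2. We combine it with Kostant's quadratic relations, compare \cite{Li}. Peterson and Kac showed in \cite{KP1} that these relations define the orbit of the highest weight line. Our statement on finite rows is a form of their theorem. We prove it in full, borrowing from them the use of a deepest weight. For infinite rows there are related results on thick flag varieties in \cite{M4} and \cite{Kat}.

Step 3) is what replaces the induction over Levi subgroups. Behind it is the familiar fact that matrix coefficients multiply by the Cartan product up to lower terms, compare \cite{Po}. Once the normal form is known, our arguments for the injectivity in Theorem \ref{main} and for Theorem \ref{birkhoff} follow those of \cite{M2}.

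\tableofcontents

\section{Preliminaries}\label{prelim}

The facts on Lie algebras below are in \cite{K}. They hold over every field $\F$ of characteristic 0, compare \cite{MoPi}. For the groups see \cite{KP1}, \cite{MoPi}, and \cite{Sl}.

\medskip\noindent
{\bf The Kac-Moody algebra:}
Let $(a_{ij})_{i,j\in I}$, $I=\{1,\dots,n\}$, be a symmetrizable generalized Cartan matrix of rank $l$. Let $H$ and $P$ be dual lattices with dual bases $h_1,\dots,h_{2n-l}$ and $\La_1,\dots,\La_{2n-l}$. Let $\al_1,\dots,\al_n\in P$ be linearly independent, with $\al_j(h_i)=a_{ij}$ for $i,j\in I$. The Kac-Moody algebra $\g=\n^-\oplus\h\oplus\n^+$ has the Cartan subalgebra $\h=H\otimes\F$, Chevalley generators $e_i,f_i$, roots $\Delta=\Delta^+\cup\Delta^-$, and Weyl group $\We$. An element of $\We$ makes only finitely many positive roots negative, and these are real.

Let $Q_0^+$ be the monoid generated by the $\al_i$, let $\Ht$ denote the height, and write $\mu\le\la$ if $\la-\mu\in Q_0^+$. Let $P^+\subseteq P$ be the set of dominant weights. For $\Th\subseteq I$ put
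\[
  P^+(\Th):=\{\,\La\in P^+\mid \La(h_i)=0\text{ for all }i\in\Th\,\}\;.
\]
The invariant form $\iB{\;}{\;}$ pairs $\g_\al$ and $\g_{-\al}$ nondegenerately, and $\la([x,y])=\iB{x}{y}\iB{\la}{\al}$ for $x\in\g_\al$, $y\in\g_{-\al}$. The number $\iB{\la}{\al_i}$ is a positive rational multiple of $\la(h_i)$.

A set $\Th\subseteq I$ is {\it special} if it has no connected component of finite type. In this case \cite{K}, Theorem 4.3, applied to the transposes of the components, gives real numbers $m_i>0$ such that
\begin{equation}\label{c}
  c_\Th:=\sum_{i\in\Th}m_ih_i\qquad\text{satisfies}\qquad \al_j(c_\Th)\le0\quad\text{for all }j\in I\;.
\end{equation}
(For $j\notin\Th$ the inequality is automatic.)

The {\it Tits cone} $X\subseteq P\otimes\R$ is the convex cone of all $\We$-conjugates of dominant elements. Each of its elements is a dominant element minus a nonnegative combination of the $\al_i$. A {\it face} of $X$ is a subcone $R$ containing $0$ such that, for $\la,\mu\in X$, we have $\la+\mu\in R$ exactly if $\la,\mu\in R$.

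\medskip\noindent
{\bf The modules $L(\La)$:}
For $\La\in P^+$ fix a highest weight vector $v_\La$ of $L(\La)$. Let $\kB{\;}{\;}$ be the nondegenerate symmetric contravariant form with $\kB{v_\La}{v_\La}=1$. Different weight spaces are orthogonal. The set of weights $P(\La)$ lies in $X$, and the {\it depth} of $\mu\in P(\La)$ is $\Ht(\La-\mu)$. We need three facts.
\begin{itemize}
\item[(A)] A finite tensor product of such modules is a direct sum of such modules, with finite multiplicities (\cite{K}, \S10.7). The sum can be taken orthogonal for the product form, by diagonalizing this form on the highest weight vectors of each weight.
\item[(B)] Let $(x_\al^k)_k$ and $(x_{-\al}^k)_k$ be dual bases of $\g_\al$ and $\g_{-\al}$. Define an operator $\Omega$ on $L(\La)\otimes L(\La')$ by
\[
  \Omega(w\otimes w'):=\iB{\mu}{\nu}\,w\otimes w'+\sum_{\al\in\Delta}\sum_k x_\al^kw\otimes x_{-\al}^kw'
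\]
for $w,w'$ of weights $\mu,\nu$. Then $\Omega$ is a scalar on every irreducible submodule. Indeed, $2\Omega$ is the Casimir operator of the product minus those of the factors (\cite{K}, \S2.6).
\item[(C)] If $\mu\in P(\La)$ and $\iB{\mu}{\mu}=\iB{\La}{\La}$, then $\mu\in\We\La$ (\cite{K}, Proposition 11.4).
\end{itemize}
Put $\grEnd:=\prod_{\La\in P^+}\mathrm{End}(L(\La))$. Let $\grAdj$ be the subalgebra of the elements $x$ which have an adjoint $x^*$.

\medskip\noindent
{\bf The groups:}
We realize all groups inside $\grEnd$. The minimal Kac-Moody group $G$ is generated by the torus $T=\Hom(P,\F^\times)$ and the root groups $U_\al=\exp\g_\al$ of the real roots. The root groups of the positive and of the negative real roots generate subgroups $U$ and $U^-$. Let $N$ be the usual subgroup with $N/T=\We$. An element $n_\sigma\in N$ over $\sigma\in\We$ maps $L(\La)_\mu$ onto $L(\La)_{\sigma\mu}$. We have $G\subseteq\grAdj$, $G^*=G$, $N^*=N$, and $U^*=U^-$.

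The group $U_f:=\exp(\prod_{\al\in\Delta^+}\g_\al)$ contains $U$. By the Campbell-Hausdorff formula it also contains every infinite product $\exp(x_1)\exp(x_2)\cdots$, where the $x_k$ are root vectors of positive roots whose heights tend to infinity. The formal Kac-Moody group $G_f$ is generated by $G$ and $U_f$. The Birkhoff decompositions give
\begin{equation}\label{birk}
  G=UNU^-\;,\qquad G_f=U^-NU_f=G\,U_f\;.
\end{equation}

\medskip\noindent
{\bf The monoids:}
For a face $R$ of $X$, let $e(R)$ be the self-adjoint projection which keeps the weight spaces with weights in $R$ and kills the others. Let $\GD$ be the monoid generated by $G$ and all $e(R)$. It lies in $\grAdj$ and is stable under $*$. Define the sets
\[
  \GfD:=\GD\,U_f\;,\qquad \ND:=\bigcup_R Ne(R)\;.
\]

\medskip\noindent
{\bf Strongly regular functions:}
For vectors $v,w$ in some $L(\La)$, or in a finite tensor product of such modules, put $f_{vw}(g):=\kB{v}{gw}$, $g\in G$. These functions span the algebra $\F[G]$. The Peter-Weyl theorem of \cite{KP2} says that $v\otimes w\mapsto f_{vw}$ is an isomorphism
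\[
  \bigoplus_{\La\in P^+}L(\La)\otimes L(\La)\;\to\;\F[G]\;,
\]
and that the summands are pairwise non-isomorphic irreducible $G\times G$-modules. (This is the density theorem for the $L(\La)$, which are pairwise non-isomorphic irreducible $G$-modules with only scalar endomorphisms.)

A {\it point} is an element of $\Spm\F[G]$, that is, a homomorphism of unital $\F$-algebras $\F[G]\to\F$. The closed sets of $\Spm\F[G]$ are the zero sets of subsets of $\F[G]$. The closed sets of $\grEnd$ are the common zero sets of polynomials in the functions $x\mapsto\kB{v}{xw}$, $v,w\in L(\La)$, $\La\in P^+$. We write $\Ge$ for the closure of $G$ in $\grEnd$, and $\Ga=\Ge\cap\grAdj$ for its closure in $\grAdj$.

\section{The $\F$-valued points as bilinear forms}\label{forms}

Let $V\cong\bigoplus_k L(\La^{(k)})$ be an orthogonal decomposition of a tensor product as in (A). On the $k$-th summand the form of $V$ is $s_k\kB{\;}{\;}$ for some $s_k\in\F^\times$. If $v,w\in V$ have the components $v_k,w_k$, then $f_{vw}=\sum_ks_kf_{v_kw_k}$. We also have $f_{v\otimes v',\,w\otimes w'}=f_{vw}f_{v'w'}$.

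For a point $\beta$ write $\beta(v,w):=\beta(f_{vw})$. These bilinear forms satisfy
\begin{align}
  \beta(v,w)&=\sum_ks_k\,\beta(v_k,w_k)\;,\label{sum}\\
  \beta(v\otimes v',w\otimes w')&=\beta(v,w)\,\beta(v',w')\;.\label{prod}
\end{align}
The transposed forms $\beta^*(v,w):=\beta(w,v)$ also come from a point, because $f_{wv}(g)=f_{vw}(g^*)$.

An element of $\grEnd$ acts on $V$ summand by summand. By Schur's lemma this action does not depend on the decomposition.

\begin{Prop}\label{tannaka}
An element $x\in\grEnd$ lies in $\Ge$ if and only if
\begin{equation}\label{tensor}
  xv_0=v_0\quad\text{and}\quad x(w\otimes w')=xw\otimes xw'
\end{equation}
for all $w\in L(\La)$, $w'\in L(\La')$, $\La,\La'\in P^+$. The set $\Ge$ is a monoid containing $\GD$ and $G_f$. The monoid $\Ge\times\Ge$ acts from the right on the points by
\[
  \bigl(\beta\cdot(x,y)\bigr)(v,w):=\beta(xv,yw)\;.
\]
\end{Prop}

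\begin{proof}
Let $x,y\in\grEnd$. By the Peter-Weyl theorem there are linear maps on $\F[G]$ given by $\epsilon_x(f_{vw}):=\kB{v}{xw}$ and $\pi(x,y)f_{vw}:=f_{xv,\,yw}$ for $v,w\in L(\La)$. Decomposing as above, we see that both formulas remain true for $v,w$ in a tensor product.

By definition, $x\in\Ge$ means that the numbers $\kB{v}{xw}$ satisfy all polynomial relations which hold between the $f_{vw}$. This says that $\epsilon_x$ is a homomorphism of unital algebras. As the forms are nondegenerate, it is equivalent to (\ref{tensor}).

Condition (\ref{tensor}) is preserved under products. It holds for the elements of $G$ and $U_f$, and it holds for $e(R)$ by the definition of a face. If $x$ and $y$ satisfy it, then $\pi(x,y)$ is a homomorphism of unital algebras, and $\beta\cdot(x,y)=\beta\circ\pi(x,y)$ is a point.
\end{proof}

Applying $(x,y)\in\Ge\times\Ge$ to the evaluation at $1\in G$, we get a point $x\tr y$ with
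\[
  (x\tr y)(v,w)=\kB{xv}{yw}\;.
\]
The map $\tr$ is equivariant, $y$ is determined by $1\tr y$, and
\begin{equation}\label{shift}
  x\tr zy=z^*x\tr y\qquad\text{for all }z\in\GD\;.
\end{equation}

\begin{Prop}\label{irred}
Let $O$ be a $G\times G$-orbit of points. If none of $\varphi_1,\dots,\varphi_m\in\F[G]$ vanishes on all of $O$, then neither does their product. In other words, $O$ is irreducible.
\end{Prop}

\begin{proof}
Fix $\beta\in O$. For each $k$ choose an element of $G\times G$ which moves $\beta$ to a point where $\varphi_k\ne0$. Write it as a word with letters in the groups $U_\al\times1$, $1\times U_\al$, and $T\times T$. Concatenate these $m$ words, and let every letter vary in its group. We get a map $\F^p\times(\F^\times)^q\to O$, along which every $\varphi_k$ is a nonzero Laurent polynomial. Their product is a nonzero function, since $\F$ is infinite.
\end{proof}

\section{The normal points}

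The {\it type} of a point $\beta$ is the set of all $i\in I$ such that the form $\beta$ is zero on $L(\La_i)$. It is constant on $G_f\times G_f$-orbits.

\begin{Prop}\label{type}
Let $\beta$ be a point of type $\Th$.
\begin{itemize}
\item[1)] $\beta$ is zero on $L(\La)$ for all $\La\in P^+\setminus P^+(\Th)$.
\item[2)] Some $G\times G$-translate $\beta'$ of $\beta$ has $\beta'(v_\La,v_\La)=1$ for all $\La\in P^+(\Th)$.
\item[3)] $\Th$ is special.
\end{itemize}
\end{Prop}

\begin{proof}
By (\ref{prod}), $\beta$ is zero on each tensor product which has a factor $L(\La_i)$ with $i\in\Th$. By (\ref{sum}), it is zero on every $L(\La)$ which occurs in such a product.

1) Choose $i\in\Th$ with $\La(h_i)>0$. Then $L(\La)$ occurs in $L(\La_i)\otimes L(\La-\La_i)$.

2) The functions $\theta_\La:=f_{v_\La v_\La}$ satisfy $\theta_\La\theta_{\La'}=\theta_{\La+\La'}$. In particular $\theta_{\La_i}$ is a unit for $i>n$. For $i\in I\setminus\Th$ it does not vanish on the whole orbit of $\beta$, because $Gv_{\La_i}$ spans $L(\La_i)$. By Proposition \ref{irred} there is a translate at which all $\theta_{\La_i}$, $i\in\{1,\dots,2n-l\}\setminus\Th$, are nonzero. A further translation by $1\times T$ makes these values equal to 1. Now use the multiplicativity of the $\theta_\La$.

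3) Suppose that $K$ is a component of $\Th$ of finite type, and let $k\in K$. The $e_j,f_j$ with $j\in K$ generate a finite dimensional semisimple Lie algebra. Under this algebra $v_{\La_k}$ generates a space $E$ of finite dimension $d$. This space is stable under $\h$. It is killed by $e_j$ for $j\notin K$, and by $f_j$ for $j\in\Th\setminus K$.

So the line $\bigwedge^dE\subseteq L(\La_k)^{\otimes d}$ is stable under $\h$, under all $e_j$, and under the $f_j$ with $j\in\Th$. These root vectors change weights, so they kill the line. It is therefore a highest weight line, and its weight $\La$ lies in $P^+(\Th)$. Then $\beta$ is zero on $L(\La)$, which contradicts 2).
\end{proof}

Call a point $\beta$ of type $\Th$ {\it normal} if
\[
  \beta(v_\La,w)=\beta(w,v_\La)=\kB{v_\La}{w}\qquad\text{for all }\La\in P^+(\Th),\ w\in L(\La)\;.
\]
Let $\Th$ be special. By (\ref{c}) the function $\la\mapsto\la(c_\Th)$ is nonnegative on $X$. Its zero set in $X$ is thus a face. Let $e_\Th\in\GD$ be the projection belonging to this face.

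\begin{Theorem}\label{unique}
Let $\Th$ be special. Then $1\tr e_\Th$ is a normal point of type $\Th$, and it is the only one.
\end{Theorem}

\begin{proof}
If $\La\notin P^+(\Th)$, then $\mu(c_\Th)\ge\La(c_\Th)>0$ for all $\mu\in P(\La)$, and $e_\Th$ kills $L(\La)$. If $\La\in P^+(\Th)$, then $e_\Th$ fixes $v_\La$. Since $e_\Th$ is self-adjoint, $1\tr e_\Th$ is normal of type $\Th$.

Let $\beta$ be any normal point of type $\Th$. Let $\La\in P^+$, $v\in L(\La)$, and $w\in L(\La)_\mu$. We show that $\beta(v,w)$ does not depend on $\beta$. We use induction on the depth $d$ of $\mu$, for all $\La$ and $v$ at once.

If $\La\notin P^+(\Th)$, the value is zero by Proposition \ref{type}. If $\La\in P^+(\Th)$ and $d=0$, it is prescribed by normality. In the remaining case $\beta(v_\La,v_\La)=1$ and $\beta(v_\La,w)=0$. Hence by (\ref{prod})
\begin{align*}
  \beta(v,w)&=\beta(v,w)\,\beta(v_\La,v_\La)-\beta(v,v_\La)\,\beta(v_\La,w)\\
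            &=\beta(\,v\otimes v_\La\,,\;w\otimes v_\La-v_\La\otimes w\,)\;.
\end{align*}
Expand the last expression by (\ref{sum}). The summand $L(2\La)$ of $L(\La)\otimes L(\La)$ consists of symmetric tensors, so $w\otimes v_\La-v_\La\otimes w$ is orthogonal to it. Every other summand has a highest weight $\La'<2\La$. There the weight $\La+\mu$ has the depth $\Ht(\La'-\La-\mu)<d$. The induction hypothesis therefore applies to all terms of the expansion.
\end{proof}

\noindent
{\bf Remark:} In \cite{M2} the projection $e(R(\Th))$ is used, where $R(\Th)$ is the face on which all $h_i$, $i\in\Th$, vanish. The first paragraph of the proof applies to it as well, so $e(R(\Th))=e_\Th$. The faces of $X$ and their exposing functions go back to \cite{Loo} and \cite{Sl}.

\section{The elimination of the first rows}

In this section fix $\Th\subseteq I$, and put $\ro:=\sum_{i\in I\setminus\Th}\La_i\in P^+(\Th)$. If $\La\in P^+(\Th)$, then $f_iv_\La=0$ for $i\in\Th$. So every weight $\mu\ne\La$ of $L(\La)$ satisfies $\mu\le\La-\al_i$ for some $i\in I\setminus\Th$. This shows
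\begin{equation}\label{pos}
  \iB{\La-\mu}{\ro}>0\qquad\text{for all }\La\in P^+(\Th),\ \mu\in P(\La)\setminus\{\La\}\;.
\end{equation}
For a linear form $\ell$ on $L(\La)$, let $\supp\ell$ be the set of weights $\mu$ with $\ell(L(\La)_\mu)\ne0$.

\begin{Prop}\label{elim}
Let $S$ be a submonoid of $Q_0^+$. Let $\ell$ be a linear form on $L(\ro)$ with $\ell(v_\ro)\ne0$ and $\supp\ell\subseteq\ro-S$. Then $\ell\circ u$ vanishes on $\n^-v_\ro$ for some $u\in U_f$. If $S$ contains only finitely many roots, all of them real, then $u$ can be taken in $U$.
\end{Prop}

\begin{proof}
List the positive roots as $\gamma_1,\gamma_2,\dots$ with nondecreasing heights. In step $k$ we replace $\ell$ by $\ell\circ\exp(x_k)$, with $x_k\in\g_{\gamma_k}$, so as to make it vanish on $\g_{-\gamma_k}v_\ro$. This does not change $\ell$ on $v_\ro$ or on $\g_{-\gamma_j}v_\ro$ for $j<k$, because $x_k$ kills these vectors.

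If $\ell$ already vanishes on $\g_{-\gamma_k}v_\ro$, take $x_k=0$. Otherwise $\gamma_k\in S$, and $\iB{\ro}{\gamma_k}\ne0$ by (\ref{pos}). For $y\in\g_{-\gamma_k}$ we have
\[
  \ell(\exp(x_k)\,yv_\ro)=\ell(yv_\ro)+\iB{x_k}{y}\iB{\ro}{\gamma_k}\,\ell(v_\ro)\;,
\]
and we can choose $x_k$ such that this is zero for all $y$. The support stays in $\ro-S$, since $S$ is a monoid containing $\gamma_k$.

Take $u:=\exp(x_1)\exp(x_2)\cdots$. The last assertion holds because $x_k=0$ unless $\gamma_k\in S$.
\end{proof}

The {\it first rows} of a point $\beta$ are the linear forms $\ell_\La:=\beta(v_\La,\,\cdot\,)$ on the modules $L(\La)$. The first rows of $\beta\cdot(1,g)$ are $\ell_\La\circ g$.

\begin{Prop}\label{casimir}
Let $\beta$ be a point with $\ell_\ro(v_\ro)\ne0$.
\begin{itemize}
\item[1)] If $\ell_\ro$ vanishes on $\n^-v_\ro$, then $\supp\ell_\La\subseteq\{\La\}$ for all $\La\in P^+(\Th)$.
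\item[2)] If $\mu$ has maximal depth in $\supp\ell_\ro$, then $\mu\in\We\ro$.
\end{itemize}
\end{Prop}

\begin{proof}
By (B) and (\ref{sum}) we have $\beta(\Omega p,q)=\beta(p,\Omega q)$ for $p,q\in L(\La)\otimes L(\ro)$. Take $p=v_\La\otimes v_\ro$, for which $\Omega p=\iB{\La}{\ro}p$. Take $q=w\otimes w'$ with $w,w'$ of weights $\mu,\nu$. With (\ref{prod}) we obtain Kostant's relation
\[
  \bigl(\iB{\La}{\ro}-\iB{\mu}{\nu}\bigr)\,\ell_\La(w)\,\ell_\ro(w')
  =\sum_{\al\in\Delta}\sum_k\ell_\La(x_\al^kw)\,\ell_\ro(x_{-\al}^kw')\;.
\]

1) For $w'=v_\ro$ the right side is zero. By (\ref{pos}) we get $\ell_\La(w)=0$ unless $\mu=\La$.

2) Let $\La=\ro$, and let $w=w'$ have weight $\mu$, with $\ell_\ro(w)\ne0$. For every root $\al$, one of $\mu+\al$ and $\mu-\al$ is deeper than $\mu$. So the right side is again zero. Hence $\iB{\mu}{\mu}=\iB{\ro}{\ro}$, and (C) applies.
\end{proof}

\begin{Theorem}\label{rows}
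Let $\beta$ be a point with $\ell_\ro(v_\ro)\ne0$. There exists $u\in U_f$ such that $\supp(\ell_\La\circ u)\subseteq\{\La\}$ for all $\La\in P^+(\Th)$. If $\supp\ell_\ro$ is finite, then $u$ can be taken in $U$.
\end{Theorem}

\begin{proof}
Write $\ell:=\ell_\ro$. By Proposition \ref{casimir} 1), applied to $\beta\cdot(1,u)$, it suffices to make $\ell\circ u$ vanish on $\n^-v_\ro$. Proposition \ref{elim} with $S=Q_0^+$ gives such an element $u\in U_f$.

Now let $\supp\ell$ be finite. By Proposition \ref{casimir} 2), a weight of maximal depth in $\supp\ell$ has the form $\sigma\ro$ with $\sigma\in\We$. Then $\ell\circ n_\sigma$ is nonzero at $v_\ro$. If $\ro-\gamma$ lies in its support, then $\sigma\ro-\sigma\gamma\in\supp\ell$. By the maximality of the depth, $\gamma$ lies in the monoid
\[
  S:=\{\,\gamma\in Q_0^+\mid\Ht(\sigma\gamma)\le0\,\}\;.
\]
The roots in $S$ are the positive roots which $\sigma$ makes negative. They are real and finite in number. So Propositions \ref{elim} and \ref{casimir} 1) give an element $g\in n_\sigma U\subseteq G$ with $\supp(\ell\circ g)=\{\ro\}$.

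By (\ref{birk}) write $g=un_\tau u_-$ with $u\in U$ and $u_-\in U^-$. A linear form with support $\{\ro\}$ is invariant under $U^-$. Therefore the support of $\ell\circ u=(\ell\circ g)\circ n_\tau^{-1}$ is a single weight. This weight is $\ro$, because $\ell(uv_\ro)=\ell(v_\ro)\ne0$. In particular $\ell\circ u$ vanishes on $\n^-v_\ro$.
\end{proof}

\section{The $\F$-valued points of $\F[G]$ and their Birkhoff decomposition}

The last two sections combine to the following normal form.

\begin{Theorem}\label{normalform}
Every point $\beta$ of type $\Th$ can be written as
\[
  \beta=a\tr e_\Th b\qquad\text{with }a,b\in G_f\;.
\]
If $\beta=1\tr y$ with $y\in\Ge$, we can take $a\in G$. If moreover $y\in\Ga$, we can take $a,b\in G$.
\end{Theorem}

\begin{proof}
By Proposition \ref{type} the set $\Th$ is special, and there are $g,g'\in G$ such that $\beta':=\beta\cdot(g,g')$ has $\beta'(v_\La,v_\La)=1$ for all $\La\in P^+(\Th)$. Theorem \ref{rows} gives an element $u\in U_f$ for the transpose $(\beta')^*$, and an element $u'\in U_f$ for $\beta'$. Both fix every $v_\La$. Therefore $\beta'\cdot(u,u')$ is normal, and by Theorem \ref{unique} it equals $1\tr e_\Th$. Take $a:=(gu)^{-1}$ and $b:=(g'u')^{-1}$.

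If $\beta=1\tr y$, then $\beta'=1\tr y'$ with $y':=g^*yg'$. The first row of $(\beta')^*$ on $L(\ro)$ is $\kB{\,\cdot\,}{y'v_\ro}$. It has finite support, so we can take $u\in U$. If $y$ has an adjoint, then the first row of $\beta'$ on $L(\ro)$ is $\kB{(y')^*v_\ro}{\,\cdot\,}$, and we can also take $u'\in U$.
\end{proof}

Let $\sim$ be the equivalence relation on $\Ge\times\Ge$ generated by $(x,zy)\sim(z^*x,y)$ for $z\in\GD$. Right multiplication by $\Ge\times\Ge$ preserves it. Denote the quotient by $\Ge\times_{\GD}\Ge$. We can now prove Mokler's theorem.

\begin{Theorem}\label{main}\mbox{}
\begin{itemize}
\item[1)] With unions over the special sets $\Th$, we have
\[
  \Ga=\GD=\bigcup_\Th Ge_\Th G\;,\qquad \Ge=\GfD=\bigcup_\Th Ge_\Th G_f\;.
\]
Consequently $\GfD$ is a monoid.
\item[2)] The map $\tr$ induces a $\GfD\times\GfD$-equivariant bijection
\[
  \GfD\times_{\GD}\GfD\;\to\;\Spm\F[G]\;.
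\]
\end{itemize}
\end{Theorem}

\begin{proof}
1) If $1\tr y=a\tr e_\Th b$ with $a\in G$, then $y=a^*e_\Th b$ by (\ref{shift}). So Theorem \ref{normalform} gives the first inclusion in each of the chains
\[
  \Ga\subseteq\bigcup_\Th Ge_\Th G\subseteq\GD\subseteq\Ga\;,\qquad
  \Ge\subseteq\bigcup_\Th Ge_\Th G_f\subseteq\GD\,U_f\subseteq\Ge\;.
\]
The other inclusions follow from $G_f=GU_f$ and Proposition \ref{tannaka}.

2) The map is well defined by (\ref{shift}), and it is equivariant. It is surjective by Theorem \ref{normalform}.

Every pair $(x,y)$ is equivalent to a pair $(a,e_\Th b)$ with $a,b\in G_f$. To see this, write $x=zu$ with $z\in\GD$, $u\in U_f$. By 1) write $z^*y=ge_\Th b$ with $g\in G$, $b\in G_f$. Then $(x,y)\sim(u,z^*y)\sim(g^*u,e_\Th b)$.

Now let $(a,e_\Th b)$ and $(a',e_\Xi b')$ be two such pairs which give the same point. To show that they are equivalent, we may multiply both by $((a')^{-1},b^{-1})$, and so assume $a'=b=1$. Put $z:=e_\Xi b'\in\Ge$. The equation $a\tr e_\Th=1\tr z$ says
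\[
  \kB{e_\Th av}{w}=\kB{v}{zw}\qquad\text{for all }v,w\in L(\La),\ \La\in P^+\;.
\]
Thus $z$ has the adjoint $e_\Th a$, and $z\in\Ga=\GD$ by 1). It follows that
\[
  (1,z)\sim(z^*,1)=(e_\Th a,1)\sim(a,e_\Th)\;.\qedhere
\]
\end{proof}

The next theorem describes the $U_f\times U_f$-orbits.

\begin{Theorem}\label{birkhoff}
$\Spm\F[G]$ is the disjoint union of the sets $U_f\tr\hat nU_f$, $\hat n\in\ND$.
\end{Theorem}

\begin{proof}
a) We show that a point $a\tr e_\Th b$ with $a,b\in G_f$ lies in the union. Put $e:=e_\Th$ and $J:=\{j\in I\mid\al_j(c_\Th)=0\}$. The values $\mu(c_\Th)$ grade each $L(\La)$ by nonnegative numbers, and $e$ is the projection onto degree zero. So $\g_\al e=0$ if $\al(c_\Th)<0$, and $e\g_\al=0$ if $\al(c_\Th)>0$. If $\al(c_\Th)=0$, then $\g_\al$ commutes with $e$. So does $n_\tau$ for $\tau$ in the parabolic subgroup $\We_J$. By (\ref{c}) we get
\[
  Ue\subseteq eG\;,\qquad eU^-=U_J^-e\;,
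\]
where $U_J^-$ is generated by the root groups of the negative real roots in the span of the $\al_j$, $j\in J$.

Decompose $a$ by (\ref{birk}) and use (\ref{shift}). The point then lies in $U_f\tr NUeG_f=U_f\tr NeG_f$. So it lies in $U_f\tr n_\sigma eG_f$ for some $\sigma$ of minimal length in its coset $\sigma\We_J$. For such $\sigma$ we have $n_\sigma U_J^-\subseteq U^-n_\sigma$, and hence
\[
  n_\sigma eG_f=n_\sigma eU^-NU_f\subseteq U^-n_\sigma eNU_f\subseteq U^-\ND U_f\;.
\]
It remains to move the factor in $U^-$ across $\tr$ by (\ref{shift}).

b) Suppose that the sets belonging to $\hat m,\hat n\in\ND$ meet. Then $1\tr\hat m=u\tr\hat nu'$ for some $u,u'\in U_f$, and a similar equation holds with $\hat m$ and $\hat n$ exchanged.

Let $w$ be a weight vector with $\hat nw\ne0$, and let $\la$ be the weight of $\hat nw$. Elements of $\ND$ map different weight spaces into different weight spaces, so $\hat nw$ is the $\la$-component of $\hat nu'w$. Choose $\nu\ge\la$ maximal among the weights of the nonzero components of $\hat nu'w$. For $v$ of weight $\nu$ we get
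\[
  \kB{v}{\hat mw}=\kB{uv}{\hat nu'w}=\kB{v}{\hat nu'w}\;.
\]
So $\hat mw$ is nonzero of weight $\nu$, and it is the $\nu$-component of $\hat nu'w$. By symmetry $\la\ge\nu$. Therefore $\nu=\la$ and $\hat mw=\hat nw$. By symmetry again, the last equation also holds whenever $\hat mw\ne0$. Thus $\hat m=\hat n$.
\end{proof}

\section{The $G_f\times G_f$-orbits and their closures}

\begin{Theorem}
The $G_f\times G_f$-orbits of $\Spm\F[G]$ are the pairwise different sets $G_f\tr e_\Th G_f$, $\Th$ special. They are irreducible and locally closed. The closure of $G_f\tr e_\Th G_f$ is the union of the orbits $G_f\tr e_\Xi G_f$ with $\Xi\supseteq\Th$.
\end{Theorem}

\begin{proof}
By Theorems \ref{unique} and \ref{normalform}, $G_f\tr e_\Th G_f$ is the set of all points of type $\Th$. This gives the first assertion.

Let $O$ be the $G\times G$-orbit of $1\tr e_\Th$. Its vanishing ideal is a $G\times G$-submodule of $\F[G]$. So it is the sum of those Peter-Weyl summands on which $1\tr e_\Th$ is zero, and these are the summands with $\La\notin P^+(\Th)$. By Proposition \ref{type} 1), the closure of $O$ is therefore the set $Z_\Th$ of all points whose type contains $\Th$.

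We have $O\subseteq G_f\tr e_\Th G_f\subseteq Z_\Th$, and $O$ is irreducible by Proposition \ref{irred}. So $G_f\tr e_\Th G_f$ is irreducible with closure $Z_\Th$. Its complement in $Z_\Th$ is the union of the finitely many closed sets $Z_\Xi$ with $\Xi$ special, $\Xi\supsetneq\Th$.
\end{proof}

\begin{thebibliography}{MoPi}
\bibitem[K]{K} V. G. Kac, {\it Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KP1]{KP1} D. H. Peterson, V. G. Kac, {\it Infinite flag varieties and conjugacy theorems}, Proc. Nat. Acad. Sci. USA 80 (1983), 1778--1782.
\bibitem[KP2]{KP2} V. G. Kac, D. H. Peterson, {\it Regular functions on certain infinite-dimensional groups}, in: Arithmetic and Geometry, Vol. II, Birkh\"auser, Boston, 1983, 141--166.
\bibitem[Kas]{Kas} M. Kashiwara, {\it The flag manifold of Kac-Moody Lie algebra}, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins University Press, 1989, 161--190.
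\bibitem[Kat]{Kat} S. Kato, {\it Frobenius splitting of thick flag manifolds of Kac-Moody algebras}, arXiv:1707.03773.
\bibitem[Li]{Li} W. Lichtenstein, {\it A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.
\bibitem[Loo]{Loo} E. Looijenga, {\it Invariant theory for generalized root systems}, Invent. Math. 61 (1980), 1--32.
\bibitem[M1]{M1} C. Mokler, {\it An analogue of a reductive algebraic monoid whose unit group is a Kac-Moody group}, Mem. Amer. Math. Soc. 174 (2005), no. 823; arXiv:math/0204246.
\bibitem[M2]{M2} C. Mokler, {\it The $\F$-valued points of the algebra of strongly regular functions of a Kac-Moody group}, arXiv:math/0205067 (2002).
\bibitem[M3]{M3} C. Mokler, {\it Integrating infinite-dimensional Lie algebras by a Tannaka reconstruction (Part II)}, arXiv:math/0409071.
\bibitem[M4]{M4} C. Mokler, {\it An algebraic geometric model of an action of the face monoid associated to a Kac-Moody group on its building}, arXiv:0906.5059.
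\bibitem[MoPi]{MoPi} R. V. Moody, A. Pianzola, {\it Lie algebras with triangular decompositions}, Wiley, New York, 1995.
\bibitem[Po]{Po} V. L. Popov, {\it Contraction of the actions of reductive algebraic groups}, Math. USSR Sbornik 58 (1987), 311--335.
\bibitem[Sl]{Sl} P. Slodowy, {\it Singularit\"aten, Kac-Moody-Liealgebren, assoziierte Gruppen und Verallgemeinerungen}, Habilitationsschrift, Bonn, 1984.
\end{thebibliography}
\end{document}
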